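\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}

\def\E{{\rm E}}
\def\ESp{{\rm ESp}}
\def\Um{{\rm Um}}
\def\ET{{\rm ETrans}}
\def\ETS{{\rm ETrans}_{\rm Sp}}
\newcommand{\f}[2]{\langle #1,#2\rangle}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\title{A Direct Proof of the Equality of\\ Linear and Symplectic Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\it Mathematics Subject Classification: 13C10, 15A63, 19A13, 19B14}
\end{center}
\begin{center}
{\it Key words: unimodular elements, symplectic modules, elementary transvections}
\end{center}

{\small Abstract: Chattopadhyay and Rao proved that the relative
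elementary linear and symplectic transvection groups of a symplectic
module have the same orbits on relative unimodular elements. We derive
their theorem from a few explicit identities, without localisation or
a reduction to free modules. The proof applies to every commutative
ring, every ideal and every unimodular element.}

\section{\large Introduction}

This note concerns one question: why can a unimodular element of a
symplectic module be moved no further by elementary linear
transvections than by elementary symplectic ones?

Both kinds of transvections go back to H. Bass. They act on
$Q=R^2\oplus P$, where $P$ is a symplectic module over a commutative
ring $R$. (The definitions are in \S 2.) The main theorem of
P. Chattopadhyay and R.A. Rao (\cite{CR2}, Theorem 6.1) says that
\[ v\,\ET(Q,IQ) = v\,\ETS(Q,IQ) \]
for an ideal $I$ and a unimodular $v\in Q$. They assume that $R=2R$,
that $v\equiv(1,0,0)$ modulo $IQ$, and that the form on $P$ is locally
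obtained from the standard one by a relative elementary change of
basis. We prove the equality with none of these three assumptions (see
Theorem \ref{main}).

The first result of this kind is L.N. Vaserstein's lemma
$e_1\E_{2n}(R)=e_1\ESp_{2n}(R)$ (see \cite{SV}, \S 5). It was extended
to arbitrary unimodular rows in \cite{CR1}, and rows with respect to a
general alternating matrix were treated in \cite{CR3}. The proof in
\cite{CR2} reduces the module case to \cite{CR1}. For this it develops
relative dilation and local-global principles for both groups, and an
appendix by A. Dhorajia supplies the computations in size $4$. The
shortest earlier argument known to us is due to A. Gupta (\cite{G},
\S 3). It covers the standard free case and removes the condition
$R=2R$ there. It combines Vaserstein's lemma with a local-global
principle, which is deduced from lemmas of Suslin and Kopeiko.

None of these results is used here. The argument has three steps.

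\begin{itemize}
\item Keeping $a$ and $b$ fixed, elementary symplectic transvections
can add $a^2q$, or a multiple of $\f{p}{w}w$, to the last entry of
$(a,b,p)$, for any $q,w\in P$ (see Lemma \ref{moves}).

\item If $(a,b,p)$ is unimodular, then $a^2$, $\f{p}{w}^2$ and $b$
generate the unit ideal for some $w$. This lets us write down six
elementary symplectic transvections which together add $\f{p}{q}$ to
$a$. The case $I=R$ follows (see Proposition \ref{abs}).

\item The relative case is the absolute case over the double of $R$
along $I$ (see Lemma \ref{double}).
\end{itemize}

The second step is the point of this note, and we have not seen it
elsewhere. The other ingredients are familiar, though we prove them
all. The identities of \S 3 are forms of the usual relations among
transvections (compare \cite{SV}, \S 5, and \cite{K}, \S 1, in the
free case). Replacing comaximal elements by their powers is also the
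device behind Quillen's patching argument \cite{Q}. The use of the
double ring is M. Stein's relativization \cite{St}, and we follow the
way in which Gupta applies it to the orbit of $e_1$ (\cite{G}, \S 2).

\section{\large Preliminaries}

Throughout, $R$ is a commutative ring with $1$ and $I$ is an ideal of
$R$. Automorphisms act on the right, so $gh$ means $g$ followed by
$h$. An element of an $R$-module $N$ is {\it unimodular} if some
linear form in $N^*={\rm Hom}(N,R)$ takes the value $1$ on it. Such
elements make up the set $\Um(N)$.

\begin{de}
A {\bf symplectic module} is a finitely generated projective
$R$-module $P$ with a bilinear form such that $\f{p}{p}=0$ for all
$p$, and $q\mapsto\f{-}{q}$ is an isomorphism $P\to P^*$. (These
conditions are preserved by extension of scalars.)
\end{de}

We fix such a $P$, and put $M=R\oplus P$ and $Q=R\oplus M=R^2\oplus P$.
The next two definitions agree with those of (\cite{CR2}, \S 4 and
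\S 5).

\begin{de}
The {\bf elementary transvections} of $Q=R\oplus M$ are the maps
\[ E_x:(a,m)\mapsto(a,\,m+ax),\qquad
   E^*_\tau:(a,m)\mapsto(a+\tau(m),\,m), \]
with $x\in M$, $\tau\in M^*$. Their inverses are $E_{-x}$ and
$E^*_{-\tau}$, and they generate the group $\ET(Q)$. Its smallest
normal subgroup containing those with $x\in IM$, $\tau\in IM^*$ is
written $\ET(Q,IQ)$.
\end{de}

\begin{de}
The {\bf elementary symplectic transvections} of $Q$ are the maps
\begin{align*}
\rho(q,\alpha)&:(a,b,p)\mapsto(a,\ b-\f{p}{q}-\alpha a,\ p-aq),\\
\mu(q,\alpha)&:(a,b,p)\mapsto(a+\f{p}{q}+\alpha b,\ b,\ p-bq),
\end{align*}
with $q\in P$, $\alpha\in R$. They generate the group $\ETS(Q)$. Its
smallest normal subgroup containing those with $q\in IP$,
$\alpha\in I$ is written $\ETS(Q,IQ)$.
\end{de}

Substitution gives
\begin{equation}\label{add}
\rho(q,\alpha)\,\rho(q',\alpha')=\rho(q+q',\ \alpha+\alpha'-\f{q}{q'}),
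\end{equation}
so that $\rho(q,\alpha)^{-1}=\rho(-q,-\alpha)$. The same formulas hold
for $\mu$.

\begin{nt}
For $v,v'\in Q$ we write $v\sim v'$ if $v'\in v\,\ETS(Q)$.
\end{nt}

\section{\large Identities for Elementary Transvections}

We begin with the easy half of the theorem.

\begin{lem}\label{incl}
$\ETS(Q,IQ)\subseteq\ET(Q,IQ)$.
\end{lem}

Proof: Let $x\in M$ and $\tau\in M^*$ satisfy $\tau(x)=0$. The
commutator $C(\tau,x)=E^*_\tau E_xE^*_{-\tau}E_{-x}$ is the map
\begin{equation}\label{comm}
(a,m)\mapsto(a,\ m+\tau(m)x).
\end{equation}
It lies in the normal subgroup $\ET(Q,IQ)$ if $x\in IM$ or
$\tau\in IM^*$. Define $\pi,\tau_q\in M^*$ by $\pi(b,p)=b$ and
$\tau_q(b,p)=\f{p}{q}$. Then
\[ \rho(q,\alpha)=C(\tau_q,(-1,0))\,E_{(-\alpha,-q)},\qquad
   \mu(q,\alpha)=E^*_{\tau_q+\alpha\pi}\,C(\pi,(0,-q)). \]
Thus $\ETS(Q)\subseteq\ET(Q)$. If $q\in IP$ and $\alpha\in I$, both
products lie in $\ET(Q,IQ)$, and hence so do their conjugates by
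$\ETS(Q)$. \done

Next we record two ways of changing the last entry alone.

\begin{lem}\label{moves}
Let $(a,b,p)\in Q$, $q,w\in P$ and $\lambda\in R$. Then
\begin{itemize}
\item[{\rm (i)}] $(a,b,p)\sim(a,\ b,\ p+a^2q)$,
\item[{\rm (ii)}] $(a,b,p)\sim(a,\ b,\ p+\lambda\f{p}{w}w)$.
\end{itemize}
\end{lem}

Proof: For (i), apply $\rho(-aq,\f{p}{q})$. For (ii), put
$t=\f{p}{w}$. This value is unchanged when a multiple of $w$ is added
to $p$. Therefore
\[
\begin{array}{rcl}
(a,b,p)&\xrightarrow{\ \rho(w,0)\ }&(a,\ b-t,\ p-aw)\\[2pt]
&\xrightarrow{\ \mu(0,-\lambda)\ }&(a-\lambda(b-t),\ b-t,\ p-aw)\\[2pt]
&\xrightarrow{\ \rho(-w,0)\ }&(a-\lambda(b-t),\ b,\ p-\lambda(b-t)w)\\[2pt]
&\xrightarrow{\ \mu(-\lambda w,\lambda)\ }&(a,\ b,\ p+\lambda tw),
\end{array}
\]
as required. \done

\section{\large Equality of Orbits}

We treat the absolute case first, and then deduce the general theorem
from it.

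\begin{pr}\label{abs}
If $v\in\Um(Q)$ and $\varepsilon\in\ET(Q)$, then $v\sim v\varepsilon$.
\end{pr}

Proof: Automorphisms preserve $\Um(Q)$, so we may assume that
$\varepsilon$ is a single elementary transvection. Write $v=(a,b,p)$.

{\it Case $(1)$:} Let $\varepsilon=E^*_\tau$. Every linear form on $P$
is $\f{-}{q}$ for some $q$. Hence
\[ v\varepsilon=(a+c+\alpha b,\ b,\ p),\qquad\mbox{where } c=\f{p}{q}, \]
for some $q\in P$ and $\alpha\in R$. For the same reason,
unimodularity of $v$ gives a relation $\xi a+\eta b+t=1$, with
$\xi,\eta\in R$ and $t=\f{p}{w}$ for some $w\in P$. On cubing it we
find $r,s,u\in R$ with
\[ ra^2+st^2+ub=1. \]
Put $z=sct\,w+ra^2q$. Then $\f{p}{z}=c(st^2+ra^2)=c-cub$. Apply Lemma
\ref{moves}(ii) with $\lambda=bsc$, then Lemma \ref{moves}(i) with
$brq$ in place of $q$, and then $\mu(z,cu+\alpha)$. We obtain
\[ (a,b,p)\sim(a,\,b,\,p+bsct\,w)\sim(a,\,b,\,p+bz)
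   \sim(a+c+\alpha b,\,b,\,p)=v\varepsilon. \]

{\it Case $(2)$:} Let $\varepsilon=E_x$, and write $x=(-\alpha,-q)$.
The product $\omega=\mu(0,1)\rho(0,1)\mu(0,1)$ is the map
$(a,b,p)\mapsto(b,-a,p)$. Using $\omega$, Case (1) and $\omega^{-1}$
in turn, we get
\[ (a,b,p)\sim(b,-a,p)\sim(b+\f{p}{q},\,-a,\,p)\sim(a,\,b+\f{p}{q},\,p). \]
Finally, $\rho(q,\alpha)$ takes the last element to
$(a,\,b-\alpha a,\,p-aq)=v\varepsilon$. \done

\begin{nt}
The {\it double} of $R$ along $I$ is the ring
\[ D=\{(r_1,r_2)\in R\times R: r_2-r_1\in I\}, \]
an $R$-algebra via $r\mapsto(r,r)$. For an $R$-module $N$ put
$N_D=D\otimes_RN$. Then $P_D$ is a symplectic $D$-module and
$Q_D=D^2\oplus P_D$. Extending scalars along either projection
$D\to R$ turns $N_D$ back into $N$. We mark the two images of an
element, or of an automorphism, by the subscripts $1$ and $2$. Thus
$(yg)_i=y_ig_i$, $(gh)_i=g_ih_i$, and $y_2-y_1\in IN$ for $y\in N_D$.
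The images of $E_x$, $E^*_\tau$, $\rho(q,\alpha)$, $\mu(q,\alpha)$ are
obtained by taking the images of their parameters.
\end{nt}

\begin{lem}\label{double}
{\rm (i)} For each $\varepsilon\in\ET(Q,IQ)$ there is $h\in\ET(Q_D)$
with $h_1=Id$ and $h_2=\varepsilon$.

{\rm (ii)} If $g\in\ETS(Q_D)$, then $g_1^{-1}g_2\in\ETS(Q,IQ)$.
\end{lem}

Proof: (i) The set $H=\{h_2:h\in\ET(Q_D),\ h_1=Id\}$ is a subgroup of
$\ET(Q)$. It is normal, since each $\gamma\in\ET(Q)$ extends to
$1\otimes\gamma\in\ET(Q_D)$, both of whose images are $\gamma$. Let
$x=\sum c_jm_j$ with $c_j\in I$, $m_j\in M$. The images of
$\sum(0,c_j)\otimes m_j$ are $0$ and $x$, so $E_x\in H$. In the same
way $E^*_\tau\in H$ for $\tau\in IM^*$. Hence $\ET(Q,IQ)\subseteq H$.

(ii) We must show that the homomorphisms $g\mapsto g_1$ and
$g\mapsto g_2$ agree modulo the normal subgroup $\ETS(Q,IQ)$ of
$\ETS(Q)$. This can be tested on generators. For $g=\rho(q,\alpha)$,
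equation (\ref{add}) gives
\[ g_1^{-1}g_2=\rho(q_2-q_1,\ \alpha_2-\alpha_1+\f{q_1}{q_2-q_1}), \]
whose parameters lie in $IP$ and $I$. The computation for $\mu$ is
identical. \done

\begin{thm}\label{main}
Let $R$ be any commutative ring, $I$ an ideal of $R$, $P$ a symplectic
$R$-module, and $Q=R^2\oplus P$. Then for every $v\in\Um(Q)$,
\[ v\,\ET(Q,IQ)=v\,\ETS(Q,IQ). \]
\end{thm}

Proof: The right side is contained in the left by Lemma \ref{incl}.
Conversely, let $\varepsilon\in\ET(Q,IQ)$, and choose $h$ as in Lemma
\ref{double}(i). The element $1\otimes v$ of $Q_D$ is unimodular. By
Proposition \ref{abs} over the ring $D$, there is $g\in\ETS(Q_D)$ with
$(1\otimes v)h=(1\otimes v)g$. The two images of this equation are
$v=vg_1$ and $v\varepsilon=vg_2$. Therefore
$v\varepsilon=v\,g_1^{-1}g_2$, and $g_1^{-1}g_2\in\ETS(Q,IQ)$ by Lemma
\ref{double}(ii). \done

\section{\large Orbits of Unimodular Rows}

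The theorem on rows of \cite{CR1} and \cite{G} is now a consequence of
the theorem on modules. Let $e_1,\ldots,e_{2n}$ be the standard basis
of $R^{2n}$, and let $\sigma$ interchange $2k-1$ and $2k$ for each
$k$. For $i\ne j$ let $\E_{ij}(z)$ be the usual elementary matrix. Put
$se_{ij}(z)=\E_{ij}(z)$ if $j=\sigma(i)$, and
\[ se_{ij}(z)=\E_{ij}(z)\,\E_{\sigma(j)\sigma(i)}(-(-1)^{i+j}z) \]
otherwise. The $\E_{ij}(z)$ generate $\E_{2n}(R)$, and the
$se_{ij}(z)$ generate $\ESp_{2n}(R)$. In these groups, the normal
closures of the generators with $z\in I$ are $\E_{2n}(R,I)$ and
$\ESp_{2n}(R,I)$ respectively.

\begin{cor}
For every $v\in\Um(R^{2n})$ we have
$v\,\E_{2n}(R,I)=v\,\ESp_{2n}(R,I)$.
\end{cor}

Proof: Let $P$ be the span of $e_3,\ldots,e_{2n}$ with the standard
form, for which $\f{e_{2k-1}}{e_{2k}}=1$. Then $Q=R^{2n}$, and by
Theorem \ref{main} it suffices to check that
\[ \ETS(Q,IQ)\subseteq\ESp_{2n}(R,I)\subseteq\E_{2n}(R,I)\subseteq\ET(Q,IQ). \]
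As in Lemma \ref{incl}, we need only look at generators, first for the
ideal $R$ and then for $I$. For $j\ge3$ we have
\begin{align*}
\rho(ze_j,0)&=se_{1j}(-z), & \rho(0,z)&=se_{12}(-z),\\
\mu(ze_j,0)&=se_{2j}(-z), & \mu(0,z)&=se_{21}(z).
\end{align*}
Together with (\ref{add}), this gives the first inclusion. The second
holds by the definition of $se_{ij}(z)$. For the third, $\E_{1j}(z)$
and $\E_{j1}(z)$ are elementary transvections. If $i,j\ge2$, then
$\E_{ij}(z)$ is the map (\ref{comm}) with $\tau$ the $i$-th coordinate
and $x=ze_j$. \done

\end{document}
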